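# An elementary proof of a generalized Vassiliev h-principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vokřínek's generalization of Vassiliev's h-principle concerns homomorphisms of $C^\infty(M,\mathbb R)$-modules, restricted to the elements that avoid a stratified set of codimension at least $\dim M+2$. It states that the homotopy fibres are acyclic. We prove, without homological machinery, that they are weakly contractible. Everything is reduced to one two-parameter family of functions of one variable. We assume that the strata of codimension exactly $\dim M+2$ are open in the stratified set. This holds for Whitney stratifications, but it is not part of Vokřínek's definition.

## 0. Introduction

An h-principle compares the solutions of a differential relation with its formal solutions. After the work of Smale and Hirsch on immersions, Gromov showed that the two spaces are weakly equivalent for every open invariant relation on an open manifold [Gr]. For a compact $m$-manifold, Vassiliev [Va] obtained a homology isomorphism when the forbidden jets form a closed invariant semialgebraic set of codimension at least $m+2$. Vokřínek [Vo] passed to modules and strengthened the conclusion to acyclicity of the homotopy fibres.

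Here is that setting. Let $M$ be a compact smooth $m$-manifold, possibly with boundary, and put $\mathcal R=C^\infty(M,\mathbb R)$. A *module* $\mathcal V$ will mean an affine space over a topological quotient of a free $\mathcal R$-module of finite rank. Let $E\to M$ be an affine bundle with a fibrewise action of $J^r(M,\mathbb R)$ on its underlying vector bundle. A *representation* is a continuous affine map $\varphi:\mathcal V\to\Gamma E$ whose linear part satisfies
$$\varphi_x(fw)=j^r_xf\cdot\varphi_x(w),\qquad\text{where }\varphi_x(w)=\varphi(w)(x).$$

Let $A\subseteq E$ be closed and *stratified*, that is, a finite disjoint union of submanifolds, each lying in the interior or in the boundary. Write $\mathcal V_A$ for the set of $v$ such that $\varphi(v)$ misses $A$. We assume throughout:

$(*)$ *The strata of codimension exactly $m+2$ are open in $A$.*

**Theorem.** *Let $\alpha:\mathcal U\to\mathcal V$ be a continuous affine homomorphism of modules and $\varphi$ a representation of $\mathcal V$. Let $A$ have codimension at least $m+2$. Suppose that for each $x\in M$, either $\varphi_x\alpha$ is onto or the image of $\varphi_x$ misses $A$. Then $\mathcal U_A\to\mathcal V_A$ is a weak homotopy equivalence. In particular its homotopy fibres are acyclic.*

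Condition $(*)$ holds whenever the frontier of each stratum lies in strata of smaller dimension. It therefore holds for Whitney stratified sets, for semialgebraic sets, and for the specific sets in the examples of [Vo]. The definition in [Vo] also allows other strata to accumulate on a stratum of codimension $m+2$. **I cannot treat that case, and in this respect the theorem falls short of the statement in [Vo].** The other hypotheses are the same, and the conclusion is stronger.

The proof in [Vo] uses interpolation, simplicial resolutions, Alexander duality and a spectral sequence on $M\times I$. Its convergence step takes place in codimension $\dim(M\times I)+1$, where a class could lie in arbitrarily high filtration, and I have not been able to justify it. None of this is used below.

Kupers [Ku] reproved Vassiliev's theorem by delooping. He records Vassiliev's question whether the comparison is a weak equivalence in codimension $m+2$, and answers it for relations that are also invariant under diffeomorphisms of the target. Generalized Morse functions were treated earlier in [EM].

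Several ideas below are borrowed. Generic paths and the reduction to a collar appear in [Ku]. Section 5 is a form of Gromov's argument for flexible sheaves [Gr]. Changing only a top derivative is the idea of his weak flexibility lemma, proved in [BH]. Lemma 2.1 is a Whitney trick. Corollary 4.3 resembles Thurston's fragmentation, whose use for this problem is proposed in [Na].

Sections 1–3 construct a family of functions of one variable that climb from any level $y$ to any level $y'\ge y$ while avoiding a set of jets of codimension 3. Section 4 uses them as cut-off functions in a module, and Section 5 deduces the theorem.

## 1. Meridians

This section studies small loops around a singular function. We show that such a loop can be carried to a nonsingular function in only one way, provided that only the top derivative changes at the singular time.

Fix $k\ge1$. Write the points of $J^k=J^k(\mathbb R,\mathbb R)$ as $(z,q)$, where $z=(t,y_0,\dots,y_{k-1})\in J^{k-1}$. We call $t$ the *time* and the $q$-direction *vertical*. Put
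$$D=\partial_t+y_1\partial_{y_0}+\dots+q\,\partial_{y_{k-1}}.$$
A subset of an $n$-manifold is *$c$-thin* if it is covered by countably many smooth images of manifolds of dimension at most $n-c$.

Let $\mathcal E$ be the space of smooth functions on $\mathbb R$ that are constant on $(-\infty,0]$ and on $[1,\infty)$, with both constants, the *ends*, in $[0,1]$. An *obstacle* is a closed 3-thin set $B\subset J^k$ containing no jet of an element of $\mathcal E$ at a time outside $(0,1)$. A function $u$ is *singular at $t$* if $j^ku(t)\in B$. Let $X\subseteq\mathcal E$ be the open set of nonsingular functions.

Paths, loops and homotopies in $\mathcal E$ always keep the ends fixed. Let $\pi(u)$ denote the resulting fundamental group of $X$ at $u$. Adding $u'-u$ turns a loop or homotopy based at $u$ into one based at any nearby $u'$. A family of classes is *continuous* if it arises locally in this way.

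By *general position* we mean the relative jet and multijet transversality theorems [GG]. A smooth family $u_s$ has arbitrarily small perturbations, with unchanged jets on a given closed set of pairs $(s,t)$, such that off this set the maps
$$(s,t)\mapsto j^ku_s(t),\qquad (s,t,t')\mapsto(j^ku_s(t),j^ku_s(t'))\quad(t\ne t')$$
are transverse to any given countable list of smooth maps. In particular, **a generic path has no singular points off that closed set**. Continuous families are smoothed when necessary.

A point $a\in B$ at a time $t_0\in(0,1)$ is *regular* if near it $B=\{F=0\}$ for a submersion $F$ to $\mathbb R^3$. Let $v$ have jet $a$, and put $f=F\circ j^kv$ and $q_i=v^{(k+i)}(t_0)$. At $t_0$,
$$f'=DF+q_1F_q,\qquad f''=D^2F+q_1(2DF_q+F_{y_{k-1}})+q_1^2F_{qq}+q_2F_q.\tag{1}$$
The germ of $v$ is *simple* if $(f',f'')\neq0$ at $t_0$. A function is *simple* if it has exactly one singular time and its germ there is simple.

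Suppose that $F$ is defined along a disc of functions $u_\zeta$ over an interval $I$. The *degree* of the boundary loop is the degree of $F(j^ku_\zeta(t))$ as a map $\partial(D^2\times I)\to\mathbb R^3-0$, provided that this map has no zeros.

**Lemma 1.1.** *A simple germ $v$ at $t_0$ admits an arbitrarily small compact interval $I$ around $t_0$ and a $C^{k+2}$-neighbourhood $N$ of $v|_I$ with the following property. Let $W\subseteq\mathcal E$ be open and convex, and let its elements restrict into $N$ and be nonsingular off the interior of $I$. Then loops of degree zero in $W\cap X$ are null-homotopic in $X$. The same $I$ and $N$ serve for all nearby $F$.*

*Proof.* We use perturbations $h_p$, supported in $I$ and linear in a parameter $p$.

Suppose first that $f'(t_0)\neq0$, say $f_1'(t_0)\ne0$. For $u$ near $v$, let $\sigma(u)\in\mathbb R^2$ be the value of $(F_2,F_3)\circ j^ku$ at the unique zero of $F_1\circ j^ku$. As $F$ is a submersion, we can choose $h_p$, with $p$ in a small disc $Z$, so that $\partial_p\sigma(v+h_p)$ is invertible. Then $u+h_p$ is singular for exactly one point $p=c_u$.

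Suppose now that $f'(t_0)=0$. Then $F$ is a submersion already on $\{t=t_0\}$, so we can take $p\in\mathbb R^3$ with $\partial_pF(j^k(v+h_p)(t_0))=\mathrm{id}$ at $p=0$. By the implicit function theorem, $u+h_p$ is singular exactly when $p$ lies on a curve $c_u(t)$. At $t_0$ we have $c_v'=0$ and $c_v''=-f''\ne0$. Thus in a suitable small cylinder $Z$, for all $u$ near $v$, the curve $c_u$ has strictly convex height and both ends on the top. When embedded, it is unknotted.

In either case, for small $N$ some $p_*\in Z$ misses all the $c_u$. Given a generic loop $u_\theta$ in $W\cap X$, put
$$O=\{(\theta,p)\in[0,1]\times Z: p\notin c_{u_\theta}\}.$$
We claim that $\pi_1O$ is generated by one loop of degree $\pm1$. This is clear in the first case. In the second, general position leaves only countably many double points on all the curves together. The open set $O$ has connected fibres and the section $p_*$. Hence $\pi_1O$ is generated by the fibres in which the curve is embedded, and each of these contributes one meridian. Every curve has an immersed point that is not double, and a small circle around it is a meridian of all nearby embedded curves. So these meridians generate the same subgroup.

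Join $0$ to $p_*$ by the same path at $\theta=0$ and $\theta=1$, and close up the path $(\theta,0)$ along the section. The resulting loop in $O$ represents $u_\theta$, because $W+h_{p_*}$ is a convex subset of $X$. If its degree is zero, it is trivial. ∎

Call such a $W$ a *chart*, and choose a coorientation of $B$. If $W$ contains a singular function with the same ends as $u\in W\cap X$, the proof provides loops of degree one in $W\cap X$. By general position they can be based at $u$. They all represent one class, the *meridian* $\mu_W(u)\in\pi(u)$, which is continuous in $u$.

**Lemma 1.2.** *Let $v_\theta$ be a path of simple functions, and let $W_0\ni v_0$ and $W_1\ni v_1$ be charts, with the coorientation continued along the path. Every sufficiently close path in $X$, possibly with other ends, carries $\mu_{W_0}$ to $\mu_{W_1}$.*

*Proof.* Cover the path by finitely many charts. The intersection of consecutive charts is open and convex and contains a singular function. Hence it contains a loop of degree one for both. ∎

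**Lemma 1.3.** *Let $a$ be regular, with $F_q\ne0$ or $DF\neq0$. Among the functions with jet $a$ and given ends, the simple ones are dense and path connected.*

*Proof.* By (1), at most one pair $(q_1,q_2)$ gives a germ that is not simple. Avoid it, and apply general position at the other times. ∎

**Proposition 1.4.** *Let $L$ be a vertical interval at time $t_0$, disjoint from $B$, with a regular endpoint $a\in B$ at which $F_q\ne0$. Put $X_L=\{u\in X:j^ku(t_0)\in L\}$. Given $u\in X_L$, choose a chart $W$ containing a function with jet $a$ and the ends of $u$. Carry $\mu_W$ back to $u$ along a path in $X_L$.*

*The resulting class is independent of the chart and the path. It is represented by loops that change $u$ only in an arbitrarily small neighbourhood of $t_0$.*

*Proof.* Near $a$, the set $B$ lies in a graph $q=\kappa(z)$. Let $\chi$ be a cut-off function supported in $(0,1)$ and equal to $1$ near $t_0$. Let $b:\mathbb R\to[0,1]$ be a bump function that equals $1$ only at $0$ and has $b''(0)<0$. Put $b_w(t)=b((t-t_0)/w)$. For $g\in X_L$ and $\lambda\in[0,1]$, solve
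$$\hat g^{(k)}=(1-\lambda b_w)\,g^{(k)}+\lambda b_w\,\kappa(j^{k-1}\hat g),\qquad j^{k-1}\hat g(t_0)=j^{k-1}g(t_0),$$
and set $g^\lambda=g+\chi(\hat g-g)$.

As $w\to0$, we have $\hat g\to g$ in $C^{k-1}[0,1]$, uniformly for $g$ in a compact set. The $k$-th derivatives agree off the support of $b_w$, so for small $w$ there are no singular times there. On the support, the jets stay near the segment from $j^kg(t_0)$ to $a$, so a singular jet must satisfy $q=\kappa(z)$. But
$$\hat g^{(k)}-\kappa(j^{k-1}\hat g)=(1-\lambda b_w)\bigl(g^{(k)}-\kappa(j^{k-1}\hat g)\bigr),$$
and the last factor does not vanish. Therefore $g^\lambda\in X_L$ for $\lambda<1$, while $g^1$ is simple with jet $a$.

Let $\nu\in\pi(u)$ be the meridian near $u^1$, carried back along $u^\lambda$. By Lemma 1.2 it does not depend on the small number $w$. Apply the construction to a whole loop $g_\theta$ in $X_L$ based at $u$. The cylinder $g_\theta^\lambda$, together with Lemma 1.2 for $g^1_\theta$, shows that this loop commutes with $\nu$.

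By Lemma 1.3, a path of simple functions with jet $a$ joins $u^1$ to an element of $W$. Push its jets at $t_0$ slightly into $L$ and apply general position. By Lemma 1.2, some path in $X_L$ now carries $\nu$ to $\mu_W$. Its endpoint can be joined within $W\cap X_L$ to that of the given path. So the class in the statement is a conjugate of $\nu$ by a loop in $X_L$, and hence equals $\nu$. For the last assertion, take $\chi$ and the meridian near $u^1$ with small support. ∎

## 2. Removing singular points

Let $T=\{(y,y'):0\le y\le y'\le1\}$. A *triangle* is a continuous family $\tau:T\to\mathcal E$ such that $\tau_s$ has ends $s$ and $\tau_{(y,y)}$ is constant. It *avoids* a set if all its $k$-jets do. Let $C$ denote the set of jets of the constants in $[0,1]$. This section gives two ways of improving a triangle.

An interior point $p\in T$ is a *puncture* if $\tau_p$ has just one singular jet, this jet is regular, and $(s,t)\mapsto j^k\tau_s(t)$ is transverse to $B$ there. Then $f'\neq0$, so $\tau_p$ is simple. For $s\neq p$ near $p$, let $\mu_p\in\pi(\tau_s)$ be the meridian, with $B$ cooriented so that the intersection is positive.

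A *labelled path* is a path $s(\theta)$ in $T$, off the diagonal, with a continuous family of classes in $\pi(\tau_{s(\theta)})$. Where $s(\theta)$ is a puncture $p$, the label is one of the symbols $\mu_p^{\pm1}$, and that symbol must give the labels for all nearby $\theta$.

**Lemma 2.1.** *Let $\tau$ avoid $B$ except at finitely many punctures. Suppose that finitely many labelled paths satisfy the following conditions.*

1. *Each puncture $p$ occurs exactly once as an endpoint, either as a start with label $\mu_p$ or as a finish with label $\mu_p^{-1}$.*
2. *The other endpoints lie on $\partial T$ or have trivial label.*
3. *Labels at the same point of $T$ commute.*

*Then some triangle avoids $B$.*

*Proof.* Labels and their commutation relations persist under small displacements of the paths. So we may assume that the paths are immersed, have only transverse double points, and meet the punctures and $\partial T$ only at endpoints. Represent the labels by continuous families of loops $m_\theta$, taken to be small near the punctures.

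Remove a small disc around each puncture, and thicken the paths to thin bands with a transverse coordinate $\rho\in[0,1]$ running from left to right. On each band add $m_\theta(\rho)-m_\theta(0)$ to $\tau$. Where two bands cross, use a homotopy expressing commutation. At an endpoint with trivial label, use a null-homotopy. For thin bands the new family is nonsingular.

On the circle around a puncture, the map $\sigma$ from Lemma 1.1 now has winding number zero. For fixed ends, $\sigma$ is part of a local coordinate system and vanishes exactly on the singular functions. Hence the family extends nonsingularly over the disc. ∎

**Proposition 2.2.** *Let $B_0$ be an obstacle disjoint from $C$. Let $\psi_\lambda$ be the flow of a vertical vector field $\xi$ that vanishes on $C$ and has compact support over $0<t<1$. Suppose that for $0\le\lambda\le\Lambda$, every point of $\psi_\lambda B_0$ in $\operatorname{supp}\xi$ is regular and is the jet of a simple germ. If some triangle avoids $\psi_\Lambda B_0$, then some triangle avoids $B_0$.*

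*Proof.* **Uniform charts.** Write $B$ for one of the sets $\psi_\lambda B_0$. Given the ends, call a chart *wide at $j\in J^k$* if its functions with these ends realize every jet on the closed vertical segment of radius $\delta$ about $j$. This is an open condition on $j$ and the ends.

There is a $\delta>0$, independent of $\lambda$ and the ends, such that a wide chart exists whenever the segment meets $B\cap\operatorname{supp}\xi$. Indeed, take a simple germ $v$, with $I$ and $N$ from Lemma 1.1. Extend $v|_I$ generically to a function with the required ends. Every short segment near its jet is realized by a segment of small perturbations supported in $I$, and a thin convex neighbourhood of that segment is a chart. By compactness, finitely many germs suffice. We use only their charts. Decrease $\delta$ so that any two of their defining maps give coorientations that agree either at all points of $B$ on a segment or at none.

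Choose $\varepsilon$ so that the flow moves points by less than $\delta$ in time $\varepsilon$. It suffices to turn a triangle $\tau$ avoiding $\psi_\varepsilon B$ into one avoiding $B$.

**The paths.** Put
$$\Gamma=\{(s,t,\lambda)\in T\times\mathbb R\times[0,\varepsilon]:\ \psi_{-\lambda}(j^k\tau_s(t))\in B\}.$$
This compact set misses the diagonal and $\lambda=\varepsilon$, and the jets involved lie in $\operatorname{supp}\xi$. For generic $\tau$ it is a 1-manifold. Its boundary points lie over $\partial T$, or lie at $\lambda=0$ and correspond bijectively to the punctures. Also by general position, all its points over a puncture have the same time.

Keep the arcs having an endpoint at $\lambda=0$, start each at such an endpoint, and project them to $T$. Coorient $B$ along each arc so that the start is positive. If the finish is also at $\lambda=0$, it is then negative.

**The labels.** At a point $(s,t,\lambda)$ with $u=\tau_s$ nonsingular, choose a chart $W$ wide at $j=j^ku(t)$. By general position there is a path in $X$ from $u$ to $W$ with constant $k$-jet at $t$. Carry $\mu_W$ back along it.

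We show that two choices give the same label. Let $a$ be the point of $B$ nearest to $j$ on its vertical line. If $F_q(a)\ne0$, Proposition 1.4 applies. Otherwise points with $F_q\neq0$ still accumulate at $a$, since $B$ contains no vertical interval around $a$. Thus every neighbourhood of $a$ in $B$ projects to a subset of $J^{k-1}$ of positive $(k-1)$-dimensional measure. The regular points with $F_q=0$ are critical for this projection, so their image has measure zero. There are therefore arbitrarily close vertical segments that meet $B$ near $a$, and meet it only where $F_q\ne0$.

Move $u$ and both paths onto such a segment by small changes near $t$. Proposition 1.4 makes the two perturbed classes equal, so the original classes are equal too. The choices can be perturbed along $\Gamma$, so the labels are continuous.

**Commutation.** Two labels at the same $s$ and the same time are equal or inverse. For different times, make the preceding perturbation near both. Proposition 1.4 then gives representatives with disjoint supports, and these commute.

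**Punctures.** Let $\tau_p$ have its singular jet $a$ at $t_p$. By Lemma 1.3, join $\tau_p$ through simple functions with jet $a$ to a chart wide at $a$. For $(s,t)$ near $(p,t_p)$ with $s\ne p$, perturb this path to one in $X$ that starts at $\tau_s$ and has constant $k$-jet at $t$. By Lemma 1.2, the labels near $p$ are $\mu_p^{\pm1}$, with the sign given by the coorientation.

Lemma 2.1 now applies. ∎

The *shadow* of $B\subseteq J^k$ is
$$\operatorname{sh}B=\{(z,q):(z,\theta q)\in B\text{ for some }\theta\in[0,1]\}.$$
It is closed when $B$ is. We write $B|_Z$ for the part of $B$ over $Z\subseteq J^{k-1}$.

**Proposition 2.3.** *Let $B$ and $B'$ be obstacles with $B\cap\{q=0\}\subseteq B'$. Let $Z\subset J^{k-1}$ be compact and 3-thin, lying over $0<t<1$. If some triangle avoids $\operatorname{sh}B'$, then some triangle avoids $B'\cup(\operatorname{sh}B)|_Z$.*

*Proof.* For compact $K\subseteq Z$, consider the obstacle
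$$B_K=B'\cup(\operatorname{sh}B')|_Z\cup(\operatorname{sh}B)|_K.$$
Some triangle avoids $B_\emptyset$. Call a compact $K'\subseteq Z$ *removable* if, for every $K$, the existence of a triangle avoiding $B_K$ implies that of one avoiding $B_{K\cup K'}$. Compact subsets and finite unions of removable sets are removable. We must show that $Z$ is.

The set $Z$ is a countable union of compact *pieces*. Each lies either in the critical values of a map from a $(k-2)$-manifold, or in an embedded $(k-2)$-manifold $Y$. A generic triangle has no $(k-1)$-jet in a piece of the first kind, so such a piece is removable.

Let $K'\subseteq Y$ be of the second kind, and let $\tau$ be generic and avoid $B_K$. It meets $B_{K\cup K'}$ at finitely many jets $(z,q)$, with distinct interior parameters $p$. Fix one. The segment from $(z,q)$ to $(z,0)$ misses $B_K$, and $(z,0)$ misses $B_{K\cup K'}$. Temporarily enlarge $B_{K\cup K'}$ by $Y_0\times\mathbb R$, where $Y_0$ is a small compact neighbourhood of $z$ in $Y$. The whole segment is now regular, with $F$ independent of $q$, and $p$ is a puncture.

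Along the segment, $f'=DF$ is affine in $q$ and not identically zero. If it vanishes somewhere, then $F_{y_{k-1}}\neq0$, and by (1) a suitable $q_1$ makes $f''\ne0$ there. General position therefore gives a path of simple functions from $\tau_p$ to a function $v$ with singular jet $(z,0)$.

A convex neighbourhood of $v$ avoids $B_{K\cup K'}$. By Lemma 1.2, the loop $\mu_p$ contracts through functions avoiding $B_{K\cup K'}$. Insert a short band starting at $p$, as in Lemma 2.1, and cap it with this contraction. Doing so at each $p$ shows that $K'$ is removable.

Let $O$ be the open set of points having a removable neighbourhood in $Z$. Compact subsets of $O$ are removable. If $O\ne Z$, Baire's theorem gives a point of $Z-O$ with a compact neighbourhood $K'$ such that $K'-O$ lies in one piece. Remove $K'-O$ first. The resulting triangle also avoids $\operatorname{sh}B$ over a neighbourhood of $K'-O$. What remains of $K'$ lies in a compact subset of $O$ and can be removed next. Hence $K'$ is removable, a contradiction. ∎

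## 3. Functions of one variable

We now combine the two propositions to gain one derivative. Call a closed set $B\subset J^k-C$ *admissible* if, outside a closed 4-thin subset $Y\subseteq B$, it is a submanifold of codimension 3 with $DF\neq0$.

**Proposition 3.1.** *Let $B$ be admissible. If a triangle $\tau$ satisfies $(j^{k-1}\tau_s(t),0)\notin B$ for all $s$ and $t$, then some triangle avoids $B$.*

*Proof.* Let $\Sigma$ be the union of the vertical segments joining the jets of $\tau$ to $\{q=0\}$. It misses $B$ at times outside some compact interval $I\subset(0,1)$. Take $\xi=\rho q\,\partial_q$, where $\rho\ge0$ has compact support over $(0,1)$ and equals $1$ on the part of $\Sigma$ over $I$. The backward flow preserves $\Sigma$ and contracts that part towards $\{q=0\}$. So for large $\Lambda$, the triangle avoids $\operatorname{sh}(\psi_\Lambda B)$.

We next locate the points where simple germs may be lacking. Let $a=(z,q)\in B-Y$, and let $\psi$ be a diffeomorphism preserving each vertical line and acting by $g$ on the line over $z$. Suppose that $\psi B$ has no simple germ at $\psi a$. Applying (1) to $F\circ\psi^{-1}$ gives, at $a$,
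$$F_q=F_{qq}=\tilde DF=0,\qquad 2\tilde DF_q+g'(q)F_{y_{k-1}}=0,\tag{2}$$
where $\tilde D=D+(g(q)-q)\partial_{y_{k-1}}$. These conditions do not depend on the choice of $F$.

Let $Y'$ be the closed subset of $B-Y$ where (2) holds for some $\psi_\lambda$ with $0\le\lambda\le\Lambda$. At such a point $DF\ne0=\tilde DF$, so $F_{y_{k-1}}\neq0$, and hence $\tilde DF_q\ne0$. Since $\tilde D$ is tangent to $B$ there, a component of $F_q$ cuts out a hypersurface of $B$ that locally contains $Y'$. Thus $Y'$ is 4-thin.

Let $Z$ be the projection of $(Y\cup Y')\cap\operatorname{supp}\xi$ to $J^{k-1}$. It is compact and 3-thin. Proposition 2.3 gives a triangle that avoids $\psi_\Lambda B$ and avoids $\operatorname{sh}B$ over $Z$, hence over a neighbourhood of $Z$. Choose a smooth $\chi:J^{k-1}\to[0,1]$ that vanishes near $Z$ and equals $1$ off that neighbourhood.

The flow $\psi'_\lambda$ of $\chi\xi$ acts over $z$ as $\psi_{\lambda\chi(z)}$. Since $\psi'_\Lambda B\subseteq\operatorname{sh}B$, the new triangle avoids $\psi'_\Lambda B$. The support of $\chi\xi$ misses $Y\cup Y'$, so Proposition 2.2 finishes the proof. ∎

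## 4. Constructing cut-offs

We return to modules, and substitute the functions just obtained for the parameter of a path. Assume that each $\varphi_x$ is onto or has image disjoint from $A$. Both $\varphi$ and $\varphi\alpha$ in the theorem have this property.

Embed $M$ in $\mathbb R^n$, with coordinates $X_1,\dots,X_n$, and let $\ell$ be one of them. For compact $K\subseteq M$, let $\mathcal V(K)$ be the open set of $v$ such that $\varphi(v)$ misses $A$ over $K$. Two elements *agree* on a subset of $M$ if their images under $\varphi$ do.

Consider a polynomial path $u(y)=u_0+\sum y^iw_i$ in $\mathcal V_A$, where $y\in[0,1]$. For a function $\tau$ of one variable, put
$$u[\tau]=u_0+\sum(\tau\circ\ell)^iw_i.$$
Then $\varphi_x(u[\tau])$ depends only on $x$ and $j^r\tau(\ell(x))$. Identify $J^k$ with $\mathbb R\times\mathcal P_k$, where $\mathcal P_k$ is the space of polynomials of degree at most $k$. The field $D$ is tangent to the first factor.

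**Lemma 4.1.** *After adding an arbitrarily small constant to $u$, the sets*
$$B_k=\{(\ell(x),P):x\in M,\ P\in\mathcal P_k,\ \varphi_x(u[P])\in A\}$$
*are admissible for $1\le k\le r$, and $B_0$ is empty.*

*Proof.* Let $H$ be spanned by the products of a finite set of module generators with the polynomials in $X_1,\dots,X_n$ of degree at most $2r+1$. Define $H_0$ in the same way with degree at most $r$. Wherever $\varphi_x$ is onto, its linear part is already onto on $H_0$. Multiplying $H_0$ by $(X_j-x_j')^{r+1}$ shows that $H$ maps onto the product of the fibres at any two such points $x\ne x'$.

Consequently the set
$$\tilde A=\{(d,P,x)\in H\times\mathcal P_k\times M:\varphi_x(u[P]+d)\in A\}$$
is stratified, and its strata submerge onto $\mathcal P_k$. A stratum $S$ coming from codimension $m+2$ has dimension $\dim H+k-1$, and it is open in $\tilde A$ by $(*)$. The other strata have smaller dimension. Pairs of distinct points with the same $(d,P)$ form manifolds of dimension at most $\dim H+k-3$.

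We claim that the maximal minors of the differential of $S\to H\times\mathcal P_k$ never all vanish to infinite order. Suppose that they do at some point, and let $\mathbb K$ be the fraction field of the formal power series on $S$ there. Some nonzero vector field $\partial$ over $\mathbb K$ then annihilates $d$ and $P$. Hence $\partial x_j\neq0$ for some $j$. Put
$$\mathcal T=\{\eta(d):\eta\text{ a vector field over }\mathbb K,\ \eta(P)=0\}\subseteq H\otimes\mathbb K.$$
Its dimension is at most $\dim S-(k+1)=\dim H-2$. It is stable under $\partial$, because $[\partial,\eta](d)=\partial(\eta(d))$. It contains the kernel of $\varphi_x$, since moving $d$ in that kernel preserves $S$. In particular it contains $(X_j-x_j)^{r+1}w$ for every $w\in H_0$. Applying $\partial$ and dividing by $\partial x_j$, $r+1$ times in all, gives $H_0\subseteq\mathcal T$. But $H_0$ and the kernel together span $H$, a contradiction.

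By the claim, each non-immersive point of $S$ is a regular zero of some derivative of a minor. These points therefore lie on countably many hypersurfaces.

Call a point of $\tilde A$ *exceptional* if it lies on a smaller stratum, is non-immersive, or shares $(d,P)$ with another point. The exceptional points are covered by countably many images of manifolds of dimension at most $\dim H+k-2$. By Sard's theorem, choose a small $d$ that is a regular value of the projections to $H$ of all these manifolds and all strata, for all $k\le r$. Replace $u$ by $u+d$.

Now $B_0$ is empty, and the exceptional points give a 4-thin subset of $B_k$. As $M$ is compact, $B_k$ is closed. Near any other point it is an embedded $(k-1)$-manifold immersed in $\mathcal P_k$, so $DF\ne0$ there. Finally, $B_k$ misses $C$ because the path still lies in $\mathcal V_A$. ∎

**Proposition 4.2.** *Given a path $u$ in $\mathcal V(K)$ and $a<b$, there is a continuous $G:T\to\mathcal V(K)$ with $G(y,y)=u(y)$ such that $G(y,y')$ agrees with $u(y)$ on $\{\ell\le a\}$ and with $u(y')$ on $\{\ell\ge b\}$. It can be chosen continuously for all paths near $u$.*

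*Proof.* Let $f\ge0$ be a smooth function vanishing exactly on $K$. Replace $A$ by its part over $\{f\le c\}$, where $c>0$ is small and is a regular value of $f$ on every stratum. This preserves $(*)$ and lets us assume $K=M$. Rescale $\ell$ so that $a<0<1<b$.

Approximate $u$ by a polynomial path $\tilde u$ as in Lemma 4.1. We have $B_0=\emptyset$ and $B_{k-1}=B_k\cap\{q=0\}$. Applying Proposition 3.1 for $k=1,\dots,r$ gives a triangle $\tau$ avoiding $B_r$. Thus $\tilde u[\tau_s]\in\mathcal V_A$ for all $s\in T$.

It remains to correct the error $e=u-\tilde u$. Fix in advance a partition of unity $\theta_-,\theta_0,\theta_+$, consisting of functions of $\ell$ that vanish outside $(-\infty,0)$, $(a,b)$ and $(1,\infty)$ respectively. Put
$$G(y,y')=\tilde u[\tau_{(y,y')}]+\theta_-e(y)+\theta_+e(y')+\beta(y'-y)\,\theta_0e(y),$$
where $0\le\beta\le1$, $\beta(0)=1$, and $\beta$ has very small support. Over $0\le\ell\le1$ this agrees with $\tilde u[\tau_{(y,y')}]$ when $\beta=0$, and is close to $u(y)$ otherwise. Elsewhere it agrees with an element close to $u(y)$ or $u(y')$. So for small $e$ it has the required properties.

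For a nearby path $u'$, add $\theta_-(u'-u)(y)+(1-\theta_-)(u'-u)(y')$. ∎

**Corollary 4.3.** *Let $P$ be a finite complex, let $h:P\times[0,1]\to\mathcal V(K)$ be continuous, and let $a<b$. There is a continuous $g:P\times[0,1]\to\mathcal V(K)$ with $g(p,0)=h(p,0)$ such that $g(p,y)$ agrees with $h(p,0)$ on $\{\ell\le a\}$ and with $h(p,y)$ on $\{\ell\ge b\}$.*

*Proof.* Choose disjoint intervals $I_0<\dots<I_N$ in $(a,b)$, where $N=\dim P$. Take a fine barycentric subdivision of $P$, and colour its vertices by $0,\dots,N$ so that no simplex repeats a colour. On the closed star of each vertex of colour $i$, Proposition 4.2 gives maps $G_{i,p}$ for the paths $h(p,\cdot)$ and the interval $I_i$, continuously in $p$.

Let $\rho_i(p)$ be the barycentric coordinate of colour $i$, and put $y_i=y\sum_{j<i}\rho_j(p)$. Define
$$g(p,y)=h(p,0)+\sum_{i}\bigl(G_{i,p}(y_i,y_{i+1})-h(p,y_i)\bigr).$$
The $i$-th term vanishes where $\rho_i=0$, so $g$ is well defined and continuous. By telescoping, it agrees with $G_{i,p}(y_i,y_{i+1})$ over $I_i$, and with the appropriate $h(p,y_i)$ over each complementary interval. ∎

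## 5. The main theorem

With cut-offs available, the theorem can be checked one point of $M$ at a time. For compact $K\subseteq M$, let $K_-$, $K_0$ and $K_+$ be its parts where $\ell\le b$, $\ell=b$ and $\ell\ge b$.

**Lemma 5.1.** *The space $\mathcal V(K)$ is the homotopy pullback of $\mathcal V(K_-)\to\mathcal V(K_0)\leftarrow\mathcal V(K_+)$.*

*Proof.* The homotopy pullback is the space $\Pi$ of paths in $\mathcal V(K_0)$ from $\mathcal V(K_-)$ to $\mathcal V(K_+)$. Its subspace $\Pi'$ of paths lying in $\mathcal V(K_+)$ deformation retracts to $\mathcal V(K)$.

Let $h:P\to\Pi$ be a map from a finite complex. For $a<b$ close to $b$, all its paths lie in $\mathcal V(K\cap\{a\le\ell\le b\})$. Corollary 4.3 gives $g(p,y)\in\mathcal V(K_-)$ agreeing with $h(p,y)$ on $K_+$. At stage $y$, take the straight segment from $g(p,y)$ to $h(p,y)$, followed by $h(p,\cdot)|_{[y,1]}$. This deforms $h$ into $\Pi'$, and paths initially in $\Pi'$ stay there. So $\Pi'\to\Pi$ is a weak equivalence. ∎

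**Theorem 5.2.** *Under the hypotheses in the introduction, every homotopy fibre of $\mathcal U_A\to\mathcal V_A$ is weakly contractible.*

*Proof.* We prove this for $\mathcal U(K)\to\mathcal V(K)$, where $K$ is the intersection of $M$ with a box $\prod[a_i,b_i]$. We use induction on the number of nondegenerate sides. A large box gives the theorem.

If there are no such sides, $K$ is empty or a point $x$. If $K=\{x\}$ and $\varphi_x\alpha$ is onto, affine sections show that both spaces map by homotopy equivalences to $E_x-A$. Otherwise both are entire affine spaces.

Now let $\ell$ be the coordinate of a nondegenerate side. Fix $v\in\mathcal V(K)$, and for compact $K'\subseteq K$ let $\Phi(K')$ be the homotopy fibre of $\mathcal U(K')\to\mathcal V(K')$ over $v$. By induction, $\Phi(K_0)$ is weakly contractible for each slice $K_0$. Lemma 5.1, applied to $\mathcal U$ and $\mathcal V$, then shows that $\Phi(K)\to\Phi(K_-)\times\Phi(K_+)$ is a weak equivalence. By iteration, so is
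$$\Phi(K)\to\prod_i\Phi(K_i)$$
for any subdivision of $K$ into slabs $K_i$.

A map $S^j\to\Phi(K)$, with $j\ge-1$, extends over a disc in $\Phi(K_0)$ for each slice. By compactness, that disc lies in $\Phi$ of a thin slab around the slice. For a fine subdivision the map therefore extends in every factor $\Phi(K_i)$, and hence in $\Phi(K)$. ∎

**Example.** The proof uses only that $\alpha$ is continuous and affine, and that $\varphi$ and $\varphi\alpha$ are representations, possibly for different actions on $E$. So for a Euclidean space $V$ we may take $E=J^r(M,V)$, $\mathcal U=C^\infty(M,V)$, $\alpha=j^r$, and $\mathcal V=\Gamma E$ with pointwise multiplication and $\varphi=\mathrm{id}$. Thus
$$j^r:C^\infty(M,V)_A\longrightarrow\Gamma(J^r(M,V))_A$$
is a weak homotopy equivalence for every closed stratified $A$ of codimension at least $m+2$ satisfying $(*)$. This includes the sets considered in [Va], and answers Vassiliev's question affirmatively.

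## References

[BH] C. Bär and B. Hanke, *Local flexibility for open partial differential relations*, arXiv:1809.05703.

[EM] Y. Eliashberg and N. Mishachev, *Wrinkling of smooth mappings II. Wrinkling of embeddings and K. Igusa's theorem*, Topology 39 (2000), 711–732.

[GG] M. Golubitsky and V. Guillemin, *Stable Mappings and Their Singularities*, Springer, 1973.

[Gr] M. Gromov, *Partial Differential Relations*, Springer, 1986.

[Ku] A. Kupers, *Three applications of delooping to h-principles*, arXiv:1701.06788.

[Na] S. Nariman, *Thurston's fragmentation and c-principles*, arXiv:2011.04156.

[Va] V. A. Vassiliev, *Topology of spaces of functions without compound singularities*, Funct. Anal. Appl. 23 (1989), 277–286.

[Vo] L. Vokřínek, *A generalization of Vassiliev's h-principle*, arXiv:0705.0333.
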